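\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The 3D Navier-Stokes equations with Leray's backward self-similar pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Leray's backward self-similar singularities of the 3D Navier-Stokes equations are ruled out by the pressure alone. If the pressure of a suitable weak solution, or merely its Laplacian, has Leray's form near a point, then that point is regular. Neither self-similarity nor a Type I bound is assumed for the velocity. A strong solution does not blow up if its rescaled pressure converges in $L^{q,\infty}(\R^3)$ for some $3/2<q<\infty$. At a singularity with Leray's rate, the rescaled pressure must keep changing by a definite amount in every fixed cylinder of the similarity variables, however small. These results extend the local energy theorem of Tsai \cite{Tsai} and the theorem of Hou-Li \cite{HL}, and complement the local criterion of Pineau-Vicol \cite{PV}. All three require the velocity to be self-similar or nearly so.
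\end{abstract}
\noindent{\bf MSC(2020):}\quad 35B65, 35B44, 35C06, 35Q30, 76D05\\
\noindent{\bf Keywords:} Navier-Stokes equations; self-similar solutions; pressure; regularity criteria

\section{Introduction}

We are concerned with the unforced incompressible Navier-Stokes equations in three dimensions,
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\pi=0,\qquad \Div u=0,
\end{equation}
with velocity $u$, pressure $\pi$ and vorticity $\omega=\curl u$. To examine a possible singularity at $(0,T)$, put
\begin{equation}\label{var}
\tau=T-t,\quad y=\frac{x}{\sqrt\tau},\quad s=-\log\tau,\quad
u=\frac{U(y,s)}{\sqrt\tau},\quad \pi=\frac{\Pi(y,s)}{\tau},\quad \omega=\frac{\Omega(y,s)}{\tau}.
\end{equation}
In these variables \eqref{NS} reads
\begin{equation}\label{SNS}
\partial_sU-\Delta U+\tfrac12U+\tfrac12y\cdot\nabla U+U\cdot\nabla U+\nabla\Pi=0,\qquad \Div U=0 .
\end{equation}

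Leray \cite{Leray} proposed to look for singular solutions with $U$ and $\Pi$ independent of $s$. Ne\v{c}as-R\r{u}\v{z}i\v{c}ka-\v{S}ver\'ak \cite{NRS} proved that such a profile vanishes if $U\in L^3(\R^3)$. Tsai \cite{Tsai} obtained the same conclusion if $U\in L^p(\R^3)$ with $3<p<\infty$, or if $u$ has finite local energy. The class of excluded profiles was then enlarged to Lorentz and Morrey spaces by Chae-Wolf \cite{CW}, Guevara-Phuc \cite{GP}, Jiu-Wang-Wei \cite{JWW} and Zhang-Zhao \cite{ZZ}.

A second line of work lets $U$ depend on $s$. Hou-Li \cite{HL} and Chae \cite{Chae} excluded singularities for which $U(\cdot,s)$ converges in a Lebesgue space as $s\to\infty$. Under the Type I bound $|U|\le C/(1+|y|)$, Chae-Wolf \cite{CW2} excluded profiles that are periodic in $s$ with a short period. Under the same bound, Pineau-Vicol \cite{PV} excluded profiles that rotate very slowly or very fast, and proved regularity when $\partial_sU$ is small at a single late time.

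In all of these results the hypothesis is placed on the whole velocity field. Our first theorem shows that a single scalar is enough. The notation is explained in Section 2.

\begin{theorem}\label{the1}
Let $(u,\pi)$ be a suitable weak solution of \eqref{NS} in $Q(1)$. Assume that, for some distribution $F$ on $\R^3$,
\begin{equation}\label{cond1}
\Delta\pi(x,t)=\frac1{(T-t)^2}F\Big(\frac{x}{\sqrt{T-t}}\Big)\quad\text{in } Q(1).
\end{equation}
Then $(0,T)$ is a regular point of $u$ and $F\equiv0$. In particular, if $\pi=(T-t)^{-1}\Pi(x/\sqrt{T-t})$ in $Q(1)$, then $\Pi\equiv0$.
\end{theorem}

\begin{remark}
Since $-\Delta\pi=\partial_iu_j\partial_ju_i$, condition \eqref{cond1} holds for every Leray solution. Thus Theorem \ref{the1} contains, for suitable weak solutions, the local energy theorem of \cite{Tsai} on which \cite{GP,JWW} rest. The velocity in Theorem \ref{the1} need not be self-similar and need not vanish, as shear flows show.
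\end{remark}

The starting point is the head pressure of \cite{NRS,Tsai}. For every smooth solution of \eqref{SNS}, steady or not, the function $H=\Pi+\frac12|U|^2+\frac12y\cdot U$ satisfies
\begin{equation}\label{head}
\cL H=\partial_s\Pi-|\Omega|^2,\qquad \cL:=\partial_s-\Delta+\big(U+\tfrac12y\big)\cdot\nabla .
\end{equation}
This identity is elementary and we claim no novelty for it. Its useful feature is that $\partial_sU$ does not appear on the right hand side. We integrate \eqref{head} against the fundamental solution of the adjoint equation. The use of an adjoint solution as a weight is borrowed from \cite{PV}. If the pressure is self-similar, the result is that the weighted enstrophy is integrable in $s$. On the other hand, the vorticity cannot become small near a singular point. Both steps need Leray's rate
\begin{equation}\label{rate}
|u(x,t)|\le \frac{M}{\sqrt{T-t}} .
\end{equation}
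We do not assume \eqref{rate} in Theorem \ref{the1}. We derive it from the pressure, by viewing the momentum equation as a linear equation with a given force.

Our second theorem treats pressures that are self-similar only asymptotically.

\begin{theorem}\label{the2}
Let $u$ be a strong solution of \eqref{NS} in $\R^3\times[0,T)$ with $\pi=\mathcal R_i\mathcal R_j(u_iu_j)$, and let $3/2<q<\infty$.
\begin{enumerate}[(1)]
\item Suppose that, as $s\to\infty$, $\Pi(\cdot,s)$ stays bounded in $L^{q,\infty}(\R^3)$ and $\Delta\Pi(\cdot,s)$ converges in $\mathcal D'(B(\rho))$ for some $\rho>0$. Then $(0,T)$ is a regular point.
\item If $\Pi(\cdot,s)$ converges in $L^{q,\infty}(\R^3)$ as $s\to\infty$, then $u$ extends as a strong solution beyond $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $U(\cdot,s)$ converges in $L^p(\R^3)$ with $3<p<\infty$, then $\Pi(\cdot,s)$ converges in $L^{p/2}(\R^3)$. Hence part (2) contains the theorem of \cite{HL}. The pressure criteria of Berselli-Galdi \cite{BG} and Seregin-\v{S}ver\'ak \cite{SS} restrict the size of $\pi$. Theorem \ref{the2} allows a pressure of critical size with an arbitrarily large constant.
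\end{remark}

Both theorems are deduced from the following quantitative statement.

\begin{theorem}\label{the3}
For all $M,\rho>0$ there is $\varepsilon=\varepsilon(M,\rho)>0$ with the following property. Let $(u,\pi)$ be a suitable weak solution satisfying \eqref{rate} in $Q(1)$. If $(0,T)$ is a singular point, then
\begin{equation}\label{osc}
\liminf_{s\to\infty}\ \sup_{|y|\le\rho,\ 0\le\sigma\le\rho}\big|\Delta\Pi(y,s+\sigma)-\Delta\Pi(y,s)\big|\ge\varepsilon .
\end{equation}
\end{theorem}

\begin{remark}
The closest earlier result is the local theorem of \cite{PV}. It assumes $|u|\le C/(|x|+\sqrt{T-t})$ and smallness of the vector $\partial_sU$ on a large ball, at one time. Theorem \ref{the3} needs no spatial decay and involves one scalar on an arbitrarily small ball. In exchange, it uses a short interval of $s$ instead of a single time.
\end{remark}

The proofs also give a one-sided Liouville theorem for ancient solutions (Corollary \ref{cor1}), a version of Theorem \ref{the1} for Type I points in the Morrey sense (Corollary \ref{cor2}), and a blow-up criterion (Corollary \ref{cor3}). The first applies to rotated and discretely self-similar solutions with every rotation speed and every scaling factor.

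We do not settle the conjectures that all such solutions with $|U|\le C/(1+|y|)$ vanish (see \cite[Chapter 8]{Tsai2} and \cite{PV}). What we prove is that a counterexample must have an unsteady rescaled pressure. The constant in Theorem \ref{the3} comes from a compactness argument and is not explicit.

Section 2 fixes the notation and states the known results that we use. Theorem \ref{the3} is proved in Section 3, Theorem \ref{the1} in Section 4 and Theorem \ref{the2} in Section 5.

\section{Function spaces and some known facts}

\subsection{Function spaces}

We write $B_{x}(r)$ for the open ball of center $x$ and radius $r$, and set
$$Q_{(x,t)}(r)=B_x(r)\times(t-r^2,t),\qquad B(r)=B_0(r),\qquad Q(r)=Q_{(0,T)}(r).$$
Repeated indices are summed, and $\mathcal R_i$ are the Riesz transforms. The function $N$ is the fundamental solution of $-\Delta$ in $\R^3$. We fix a radial mollifier $0\le\varrho\in C_0^\infty(B(1))$ with integral one and put $\varrho_L=L^{-3}\varrho(\cdot/L)$. The space $C_b^k$ consists of the functions on $\R^3$ with bounded continuous derivatives up to order $k$.

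The Lorentz spaces on $\R^3$ are denoted by $L^{q,l}$. We use H\"older's inequality $\|fg\|_{L^1}\le C\|f\|_{L^{p,\infty}}\|g\|_{L^{p',1}}$ for $1<p<\infty$, and the interpolation inequality
\begin{equation}\label{interp}
\|f\|_{L^{r,l}}\le C\|f\|_{L^2}^{1-\vartheta}\|f\|_{L^6}^{\vartheta},\qquad 2<r<6,\quad l\ge1,\quad \vartheta=\frac32-\frac3r .
\end{equation}

\subsection{Suitable weak solutions}

\begin{definition}
A pair $(u,\pi)$ is a suitable weak solution in $Q(1)$ if
\begin{enumerate}[(1)]
\item $u\in L^\infty(T-1,T;L^2(B(1)))$, $\nabla u\in L^2(Q(1))$ and $\pi\in L^{3/2}(Q(1))$;
\item \eqref{NS} holds in the sense of distributions;
\item $\partial_t|u|^2-\Delta|u|^2+\Div\big((|u|^2+2\pi)u\big)+2|\nabla u|^2\le0$ in the sense of distributions.
\end{enumerate}
A point of $B(1)\times(T-1,T]$ is regular if it has a neighborhood $\mathcal N$ with $u\in L^\infty(\mathcal N\cap Q(1))$, and singular otherwise.
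\end{definition}

\begin{lemma}[{\cite{Serrin}, see also \cite[Appendix]{CSTY}}]\label{serrin}
If a suitable weak solution satisfies $|u|\le M/r$ in $Q_z(r)$, then $|\nabla^ku|\le C_k(M)r^{-k-1}$ in $Q_z(r/2)$ for every $k\ge0$.
\end{lemma}

\begin{lemma}[\cite{CKN,Lin,GKT}]\label{ckn}
Let $(u,\pi)$ be a suitable weak solution in $Q(1)$.
\begin{enumerate}[(1)]
\item The set of singular points is relatively closed in $B(1)\times(T-1,T]$ and has zero one-dimensional parabolic Hausdorff measure.
\item If $r^{-2}\iint_{Q(r)}|u|^3\to0$ as $r\to0$, then $(0,T)$ is regular.
\end{enumerate}
\end{lemma}

By part (1), the images of the singular set under $(x,t)\mapsto t$ and $(x,t)\mapsto|x|$ are null sets. With Lemma \ref{serrin} this has two standard consequences. First, $u(\cdot,t)$ is smooth in $B(1)$ for a.e.\ $t$. Second, there are $\frac14<r_1<r_2<\frac12$ and $T-\frac12<t_0<t_0+\delta<T$ such that
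\begin{equation}\label{annulus}
u,\ \nabla u\ \text{ are bounded in }\ \big(\{r_1\le|x|\le r_2\}\times(t_0,T)\big)\cup\big(B(r_2)\times(t_0,t_0+\delta)\big).
\end{equation}

\begin{lemma}[{\cite{R\v{S}x}, \cite[Section 2]{AB}}]\label{persist}
Let $(u_k,\pi_k)$ be suitable weak solutions, bounded in $L^3(Q(1))\times L^{3/2}(Q(1))$. Along a subsequence, $u_k\to v$ in $L^3(Q(\frac12))$ and $\pi_k\rightharpoonup p$ in $L^{3/2}(Q(\frac12))$, where $(v,p)$ is a suitable weak solution in $Q(\frac12)$. If $(0,T)$ is singular for every $u_k$, then it is singular for $v$.
\end{lemma}

\subsection{Mild and strong solutions}

Let $\zeta\in C_0^\infty(\R^3)$ equal one near the origin. For a tensor field $f\in C^3_b$ define
$$\cK f=(\zeta N)*\nabla\partial_i\partial_jf_{ij}+\nabla\partial_i\partial_j\big((1-\zeta)N\big)*f_{ij}.$$
Both kernels are integrable, and $\cK$ does not depend on $\zeta$. For compactly supported $f$ one has $\cK f=\nabla\mathcal R_i\mathcal R_jf_{ij}$. By scaling, the $L^1$ norm of $\nabla^3(\varrho_L*N)$ is $C/L$. Hence
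\begin{equation}\label{K}
\|\cK f\|_{L^\infty}\le C\|f\|_{C_b^3},\qquad \|\varrho_L*\cK f\|_{L^\infty}\le CL^{-1}\|f\|_{L^\infty}.
\end{equation}
If $f_k$ is bounded in $C_b^3$ and converges to $f$ in $C^3_{\rm loc}$, then $\cK f_k\to\cK f$ pointwise and boundedly.

\begin{definition}
A smooth solution of \eqref{NS} in $\R^3\times I$ is mild if $\nabla\pi=\cK(u\otimes u)$, and $u$ and each of its spatial derivatives are bounded on $\R^3\times J$ for every compact $J\subset I$. It is ancient if $I=(-\infty,T)$.
\end{definition}

These are the bounded solutions of the usual integral equation; see \cite{KNSS}.

\begin{lemma}[\cite{Gub,DZ}]\label{analytic}
Let $u$ be a mild solution on an open interval $I$. Then $u(\cdot,t)$ is real analytic for each $t\in I$, and $t\mapsto u(\cdot,t)\in L^\infty(\R^3)$ is real analytic on $I$.
\end{lemma}

A strong solution on $[0,T)$ is one with $u\in C([0,T);H^1)\cap L^2_{\rm loc}([0,T);H^2)$. It is mild on $(0,T)$. By the energy identity it is suitable in $Q(r)$ whenever $r^2<T$.

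\begin{lemma}[\cite{Leray,Giga}]\label{local}
There are absolute constants $c_*,C_*>0$ such that the following holds. If $u$ is a strong solution and $\|u(t_0)\|_{L^4}\le A$, then $u$ continues as a strong solution up to time $t_0+c_*A^{-8}$, and $\|u(t)\|_{L^\infty}\le C_*A(t-t_0)^{-3/8}$ for $t_0<t\le t_0+c_*A^{-8}$.
\end{lemma}

\subsection{Fundamental solutions}

\begin{lemma}[\cite{Aronson,Friedman}]\label{aronson}
Let $u$ be a mild solution on a compact interval $J$. The operator $\partial_t-\Delta+u\cdot\nabla$ has a positive fundamental solution $\Gamma(x,t;x',t')$ with the semigroup property. It satisfies
$$C^{-1}h^{-3/2}e^{-C|x-x'|^2/h}\le\Gamma(x,t;x',t')\le Ch^{-3/2}e^{-|x-x'|^2/(Ch)},\qquad h=t-t'>0,$$
where $C$ depends only on $\|u\|_{L^\infty}$ and $|J|$. Duhamel's formula holds for every classical solution of the inhomogeneous equation, provided the solution and the right hand side grow at most polynomially in $x$.
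\end{lemma}

\section{Proof of Theorem \ref{the3}}

We first show that the vorticity stays concentrated near a singular point. We then use \eqref{head} to show that only an unsteady pressure can sustain this concentration. The theorem follows by passing to blow-up limits.

Apply Lemma \ref{serrin} in cylinders of radius $\sqrt\tau$. Away from the boundary and the initial time, \eqref{rate} implies
\begin{equation}\label{der}
|\nabla^ku|\le C_k(M)\,\tau^{-(k+1)/2},\qquad k\ge0 .
\end{equation}
Throughout this section $M_1=\max\{1,C_0(M),C_1(M),C_2(M)\}$.

For a solution as in Theorem \ref{the3}, the bounds \eqref{der} hold in $B(\frac34)\times(T-\frac1{16},T)$. Take $\chi\in C_0^\infty(B(\frac34))$ with $\chi=1$ in $B(\frac12)$, and put $h=\pi-\mathcal R_i\mathcal R_j(\chi u_iu_j)$. This function is harmonic in $x\in B(\frac12)$, and it belongs to $L^{3/2}(Q(1))$ because $u\in L^3(Q(1))$. Therefore, in $Q(\frac14)$,
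\begin{equation}\label{split}
u_t=\Delta u-u\cdot\nabla u-\cK(\chi u\otimes u)-\nabla h,\qquad |\nabla h(x,t)|\le g(t),\quad g\in L^{3/2}(T-\tfrac1{16},T).
\end{equation}
In particular $u$ is continuous in $Q(\frac14)$. By \eqref{der} and interpolation, so are all its spatial derivatives. Hence the vorticity equation holds classically there.

\subsection{Concentration of the vorticity}

The next two lemmas are in the spirit of the concentration results of Barker-Prange \cite{BP} and of the propagation of small enstrophy in \cite{PV}. We give a proof by a barrier, which needs no spatial decay.

\begin{lemma}\label{propag}
There are $\eta\in(0,1)$ and $R_0>1$, depending only on $M_1$, with the following property. Let $u$ be a solution in $\overline{B(R_0)}\times[T-1,T)$ whose vorticity equation holds classically. Assume that $|\nabla^ku|\le M_1\tau^{-(k+1)/2}$ for $k=0,1,2$. If $|\omega(\cdot,T-1)|\le\eta$ in $B(R_0)$, then
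$$|\omega(0,t)|\le\tau^{-1/4}\qquad\text{for } T-1\le t<T .$$
\end{lemma}

\begin{proof}
In the variables \eqref{var} the domain is $\{s\ge0,\ |y|\le R_0e^{s/2}\}$. There $U$, $\nabla U$ and $\nabla^2U$ are bounded by $M_1$, and $|\Omega|\le2M_1$.

We first bound $\nabla U$ in terms of $\Omega$. Take $\delta=1/(16M_1)$, and take $L=L(M_1)>1$ so large that $M_1\|\nabla\varrho_L\|_{L^1}\le1/16$. The function $\varrho_\delta-\varrho_L$ is radial with integral zero. So it equals $\Delta\psi$ for a smooth $\psi$ supported in $\overline{B(L)}$. Since $\Delta U=-\curl\Omega$,
$$\nabla U=(\nabla U-\varrho_\delta*\nabla U)+\varrho_L*\nabla U-\psi*\nabla\curl\Omega .$$
Move the derivatives in the last term onto $\psi$. Whenever $B_y(L)$ lies in the domain, we get
\begin{equation}\label{grad}
|\nabla U(y,s)|\le\tfrac18+K\sup_{B_y(L)}|\Omega(\cdot,s)|,\qquad K=K(M_1).
\end{equation}

Now put $A=4M_1$. Choose in turn $R\ge L$, $\epsilon\in(0,1)$ and $R_0\ge2R$ such that
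$$\frac{AM_1}{2R}+\frac{A(A+1)}{R^2}\le\frac1{16},\qquad K\epsilon\,5^{A/2}<\frac1{16},\qquad \epsilon\Big(\frac{R_0}R\Big)^A>2M_1 .$$
Set $\eta=\epsilon/2$ and
$$W(y,s)=\epsilon e^{-3s/4}\big(1+|y|^2/R^2\big)^{A/2}.$$
Then $\nabla W=AyW/(R^2+|y|^2)$ and $\Delta W\le A(A+1)R^{-2}W$. Hence
\begin{equation}\label{barrier}
\cL W\ge\Big(-\frac{13}{16}+\frac{A|y|^2}{2(R^2+|y|^2)}\Big)W .
\end{equation}

We claim that $|\Omega|<W$ throughout the domain. This holds at $s=0$. It also holds on the lateral boundary, where $W\ge\epsilon(R_0/R)^Ae^{(A/2-3/4)s}>2M_1$. If the claim fails, there is a first time $s>0$ and an interior point $y$ at which $|\Omega|=W$. At this point $\cL|\Omega|\ge\cL W$. The vorticity equation $\cL\Omega=-\Omega+\Omega\cdot\nabla U$ gives $\cL|\Omega|\le(|\nabla U|-1)|\Omega|$ wherever $\Omega\ne0$. By \eqref{barrier},
$$|\nabla U(y,s)|\ge\frac3{16}+\frac{A|y|^2}{2(R^2+|y|^2)} .$$
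If $|y|\ge R$, the right hand side exceeds $M_1$, which is impossible. If $|y|<R$, then $|\Omega|\le W\le\epsilon5^{A/2}$ in $B_y(L)\subset B(2R)$, and \eqref{grad} gives $|\nabla U(y,s)|<3/16$. This proves the claim.

Taking $y=0$ gives $|\omega(0,t)|\le\tau^{-1}\tau^{3/4}$.
\end{proof}

We say that the vorticity is \emph{concentrated} at $s$ if
\begin{equation}\label{conc}
\max_{|y|\le R_0+1}|\Omega(y,s)|\ge\eta .
\end{equation}

\begin{lemma}\label{conclem}
\begin{enumerate}[(1)]
\item In the setting of Theorem \ref{the3}, if $(0,T)$ is singular, then \eqref{conc} holds for all sufficiently large $s$.
\item If $u\not\equiv0$ is an ancient mild solution satisfying \eqref{rate}, then \eqref{conc} holds for all sufficiently negative $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \eqref{conc} fails at $s_0=-\log\tau_0$. In case (1), assume also that $(R_0+1)\sqrt{\tau_0}<\frac14$. Rescale by $\sqrt{\tau_0}$ and apply Lemma \ref{propag} around each point of $B(\sqrt{\tau_0})$. This gives
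\begin{equation}\label{vortsmall}
|\omega(x,t)|\le\tau_0^{-3/4}\tau^{-1/4}\qquad\text{in } Q(\sqrt{\tau_0}).
\end{equation}

(1) With $r=\sqrt{\tau_0}$, the interior estimate for the div-curl system yields
$$\|u(t)\|_{L^\infty(B(r/2))}\le C\big(r\|\omega(t)\|_{L^\infty(B(r))}+r^{-3/2}\|u(t)\|_{L^2(B(r))}\big)\le C'\tau^{-1/4}.$$
Thus $\rho^{-2}\iint_{Q(\rho)}|u|^3=O(\rho^{3/2})$ as $\rho\to0$, and $(0,T)$ is regular by Lemma \ref{ckn}.

(2) If \eqref{conc} fails along a sequence $s_0\to-\infty$, then \eqref{vortsmall} gives $\omega\equiv0$. So $u(\cdot,t)$ is bounded and harmonic, and hence constant in $x$. Then $\cK(u\otimes u)=0$, so $u_t=0$. Letting $t\to-\infty$ in \eqref{rate} gives $u\equiv0$.
\end{proof}

\subsection{The head pressure}

Let us verify \eqref{head}. By \eqref{SNS} we have $\cL U=-\frac12U-\nabla\Pi$ and $-\Delta\Pi=\partial_iU_j\partial_jU_i$. Therefore
\begin{align*}
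\cL\big(\tfrac12|U|^2\big)&=-\tfrac12|U|^2-U\cdot\nabla\Pi-|\nabla U|^2,\\
\cL\big(\tfrac12y\cdot U\big)&=\tfrac12|U|^2-\tfrac12y\cdot\nabla\Pi,\\
\cL\Pi&=\partial_s\Pi+\partial_iU_j\partial_jU_i+\big(U+\tfrac12y\big)\cdot\nabla\Pi .
\end{align*}
The sum is \eqref{head}, because $|\nabla U|^2-\partial_iU_j\partial_jU_i=|\Omega|^2$.

For a mild solution, $\nabla\pi$ and its first derivatives are bounded on compact time intervals. So $\partial_s\Pi$ grows at most quadratically in $y$. For $0\le\theta<1$ we may therefore define
$$\mathcal P_\theta(s)=\sup_{y\in\R^3}\frac{\big(\partial_s\Pi-\theta|\Omega|^2\big)_+}{1+|y|^2}.$$

\begin{prop}\label{key}
There are $\varepsilon_0,C>0$, depending only on $M$, with the following property. Let $(u,\pi)$ be a mild solution satisfying \eqref{rate} for $s_0-1\le s\le s_1$. Assume that \eqref{conc} holds for all $s\in[s_0,s_1]$. Then, for $0\le\theta<1$,
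\begin{equation}\label{keyineq}
\int_{s_0}^{s_1}\mathcal P_\theta(s)\,ds\ge(1-\theta)\,\varepsilon_0\,(s_1-s_0)-C-|\Pi(0,s_0)|-|\Pi(0,s_1)| .
\end{equation}
\end{prop}

\begin{proof}
Let $t_1$ correspond to $s_1$. For $s<s_1$ set $G(y,s)=\tau^{3/2}\Gamma(0,t_1;\sqrt\tau\,y,t)$. Under \eqref{var} the operator $\partial_t-\Delta+u\cdot\nabla$ becomes $\tau^{-1}\cL$. Thus Duhamel's formula reads
\begin{equation}\label{duhamel}
f(0,s_1)=\int_{\R^3}f(y,s)G(y,s)\,dy+\int_s^{s_1}\!\!\int_{\R^3}(\cL f)\,G\,dy\,ds',
\end{equation}
for smooth $f$ such that $f$ and $\cL f$ grow at most polynomially. Taking $f=1$ shows that $G(\cdot,s)$ is a probability density.

Next take $f=|y|^2$. We have $\cL f=|y|^2+2U\cdot y-6\ge\frac12|y|^2-2M^2-6$. So the moment $m(s)=\int|y|^2G\,dy$ satisfies $m'\ge\frac12m-2M^2-6$ and $m(s_1-)=0$. Integrating backward in $s$, we obtain
\begin{equation}\label{moment}
m(s)\le K_0:=4M^2+12\qquad\text{for } s_0\le s<s_1 .
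\end{equation}
In particular, at least half of the mass of $G(\cdot,s)$ lies in $\{|y|^2\le2K_0\}$.

Let $s_0\le s<s_1-1$. By the semigroup property, $G(y,s)=\int G(y',s+1)k(y',y)\,dy'$, where $k$ is the fundamental solution over the interval $[s,s+1]$ written in the variables \eqref{var}. After rescaling so that $\tau=1$ at time $s$, this interval has length $1-e^{-1}$ and the drift is bounded by $\sqrt e\,M$. By Lemma \ref{aronson}, $k$ is bounded below on bounded sets, uniformly in $s$. Hence $G(\cdot,s)\ge c(M)>0$ in $B(R_0+2)$.

Since $|\nabla\Omega|\le2M_1$, condition \eqref{conc} gives $|\Omega|\ge\eta/2$ in a ball of radius $\eta/(4M_1)$ inside $B(R_0+2)$. It follows that
\begin{equation}\label{enst}
\int_{\R^3}|\Omega|^2G\,dy\ge c_0(M)>0\qquad\text{for } s_0\le s<s_1-1 .
\end{equation}

Finally take $f=H$. By \eqref{der} and \eqref{K} we have $|\nabla\Pi|\le C(M)$, and so $|H|\le|\Pi(0,s)|+C(M)(1+|y|)$. Now \eqref{head}, \eqref{duhamel} and \eqref{moment} give
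$$\int_{s_0}^{s_1}\!\!\int_{\R^3}\big(\partial_s\Pi-|\Omega|^2\big)G\,dy\,ds\ge-C(M)-|\Pi(0,s_0)|-|\Pi(0,s_1)| .$$
Add $(1-\theta)\iint|\Omega|^2G$ to both sides. By \eqref{moment}, the left hand side is then at most $(1+K_0)\int_{s_0}^{s_1}\mathcal P_\theta\,ds$. By \eqref{enst}, the added term is at least $(1-\theta)c_0(s_1-s_0-1)$. This proves \eqref{keyineq} with $\varepsilon_0=c_0/(1+K_0)$.
\end{proof}

Combining Proposition \ref{key} with Lemma \ref{conclem}, we obtain a one-sided statement.

\begin{coro}\label{cor1}
Let $(u,\pi)$ be a mild solution satisfying \eqref{rate}. Let the pressure be normalized so that $\Pi(0,\cdot)$ is bounded, and let $0\le\theta<1$.
\begin{enumerate}[(1)]
\item If $u$ is ancient and $u\not\equiv0$, then $\liminf_{L\to\infty}L^{-1}\int_{-L}^0\mathcal P_\theta\,ds\ge(1-\theta)\varepsilon_0$. In particular, an ancient solution with $\partial_s\Pi\le\theta|\Omega|^2$ vanishes.
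\item If $u$ is a strong solution and $(0,T)$ is singular, then $\liminf_{L\to\infty}L^{-1}\int_{s_0}^{s_0+L}\mathcal P_\theta\,ds\ge(1-\theta)\varepsilon_0$ for every large $s_0$.
\end{enumerate}
\end{coro}

\begin{remark}
The pointwise condition in (1) does not involve $M$. For a profile rotating about the third axis with speed $\alpha$, one has $\partial_s\Pi=-\alpha(y_1\partial_2-y_2\partial_1)\Pi$. So a mild rotated self-similar solution with a bounded velocity profile and an axisymmetric pressure vanishes, whatever the value of $\alpha$.
\end{remark}

\subsection{Blow-up limits}

Let $\mathcal A(M)$ be the set of ancient mild solutions that satisfy \eqref{rate}, and satisfy \eqref{conc} for every $s\in\R$. By \eqref{der}, \eqref{K} and the equation, $\mathcal A(M)$ is compact for the locally uniform convergence of $u$ and its spatial derivatives. The following lemma is a version of the blow-up procedure of \cite{KNSS}.

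\begin{lemma}\label{limit}
In the setting of Theorem \ref{the3}, let $(0,T)$ be singular and let $s_k\to\infty$. Along a subsequence, $U(y,s+s_k)$ and its spatial derivatives converge locally uniformly to those of the profile of an element of $\mathcal A(M)$.
\end{lemma}

\begin{proof}
Put $\lambda_k=e^{-s_k/2}$ and $u_k(x,t)=\lambda_ku(\lambda_kx,T-\lambda_k^2\tau)$. The profile of $u_k$ is $U(y,s+s_k)$. The bounds \eqref{rate} and \eqref{der} hold for $u_k$ on sets that exhaust $\R^3\times(-\infty,T)$. By \eqref{split},
$$\partial_tu_k=\Delta u_k-u_k\cdot\nabla u_k-\cK\big(\chi(\lambda_k\cdot)\,u_k\otimes u_k\big)+e_k,\qquad |e_k|\le\lambda_k^3\,g(T-\lambda_k^2\tau).$$
For $t$ in a compact subset of $(-\infty,T)$, the tensors $\chi(\lambda_k\cdot)u_k\otimes u_k$ are bounded in $C_b^3$. The integral of $\sup_x|e_k|$ over such a set is at most $\lambda_k\|g\|_{L^1}$, which tends to zero.

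Thus $u_k$ is locally equicontinuous. A subsequence converges locally uniformly, together with its spatial derivatives, to a divergence-free field $v$ with
$$v_t=\Delta v-v\cdot\nabla v-\cK(v\otimes v).$$
So $v$ is an ancient mild solution satisfying \eqref{rate}. By Lemma \ref{conclem}(1), it satisfies \eqref{conc} for every $s$.
\end{proof}

For $u\in\mathcal A(M)$ define
$$\mathcal O_\rho(u)=\max_{|y|\le\rho,\ 0\le\sigma\le\rho}\big|\Delta\Pi(y,\sigma)-\Delta\Pi(y,0)\big| .$$

\begin{lemma}\label{positive}
$\mathcal O_\rho(u)>0$ for every $u\in\mathcal A(M)$ and every $\rho>0$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal O_\rho(u)=0$. Fix $0<\sigma<\rho/2$, and put $\mu=e^{-\sigma/2}$ and $v(x,t)=\mu u(\mu x,T-\mu^2\tau)$. Then $v$ is an ancient mild solution, and
$$D:=\partial_i\partial_j(u_iu_j-v_iv_j)=\tau^{-2}\big(\Delta\Pi(y,s+\sigma)-\Delta\Pi(y,s)\big).$$
This function vanishes for $|y|<\rho$ and $0<s<\rho/2$. By analyticity in $x$ (Lemma \ref{analytic}), it vanishes for all $x$ at these times. For $\phi\in C_0^\infty(\R^3)$, the function
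$$t\mapsto\int D\phi\,dx=\int(u_iu_j-v_iv_j)\partial_i\partial_j\phi\,dx$$
is analytic on $(-\infty,T)$, again by Lemma \ref{analytic}. Hence $D\equiv0$. Since $\sigma\in(0,\rho/2)$ was arbitrary, $\Delta\Pi$ is independent of $s$ in $\R^3\times\R$.

Consequently $\nabla\Pi(\cdot,s)-\nabla\Pi(\cdot,0)$ is bounded and harmonic, and so it is a constant vector. Since $\nabla\Pi=\cK(U\otimes U)$, the second estimate in \eqref{K} with $L\to\infty$ shows that this constant is zero.

Normalize the pressure by $\Pi(0,s)=0$. Then $\partial_s\Pi\equiv0$, and so $\mathcal P_0\equiv0$. This contradicts \eqref{keyineq} when $s_1-s_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{the3}}

\begin{proof}
If $\mathcal A(M)$ is empty, then $(0,T)$ cannot be singular by Lemma \ref{limit}, and there is nothing to prove. Otherwise, $\mathcal O_\rho$ is continuous on the compact set $\mathcal A(M)$, because $\Delta\Pi=-\partial_iU_j\partial_jU_i$. By Lemma \ref{positive},
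$$\varepsilon(M,\rho):=\min_{\mathcal A(M)}\mathcal O_\rho>0 .$$
Choose $s_k\to\infty$ realizing the lower limit in \eqref{osc}. By Lemma \ref{limit}, this lower limit equals $\mathcal O_\rho(v)$ for some $v\in\mathcal A(M)$. This proves \eqref{osc}.
\end{proof}

\section{Proof of Theorem \ref{the1}}

We first recover Leray's rate from a bound on $\Delta\pi$. We then show that \eqref{cond1} implies this bound.

\subsection{Leray's rate from the pressure}

\begin{prop}\label{ratelocal}
Let $(u,\pi)$ be a suitable weak solution in $Q(1)$ such that
\begin{equation}\label{lapbound}
|\Delta\pi(x,t)|\le C\big(|x|+\sqrt\tau\big)^{-4}\quad\text{in } Q(1).
\end{equation}
Then \eqref{rate} holds in $Q(r)$ for some $r>0$ and some $M<\infty$.
\end{prop}

\begin{proof}
Let $\pi_1=-N*(1_{B(1)}\Delta\pi)$. By \eqref{lapbound} and scaling,
$$\|\nabla\pi_1(t)\|_{L^\infty}\le C\tau^{-3/2},\qquad \|\pi_1(t)\|_{L^{3/2}(B(1))}\le C\|\Delta\pi(t)\|_{L^1(B(1))}\le C\tau^{-1/2}.$$
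So $\pi-\pi_1$ belongs to $L^{3/2}(Q(1))$ and is harmonic in $x$. Hence
\begin{equation}\label{gamma}
\gamma(t):=\|\nabla\pi(t)\|_{L^\infty(B(1/2))}\le C\tau^{-3/2}+g(t),\qquad g\in L^{3/2}(T-1,T).
\end{equation}

Take $r_1,r_2,t_0,\delta$ as in \eqref{annulus}, and let $k$ bound $|u|$ on the set appearing there. For $j\in\{1,2,3\}$ and either sign, put
$$w=\pm u_j-\int_{t_0}^t\gamma(t')\,dt' .$$
In $B(r_2)\times(t_0,T)$ we have
$$w_t-\Delta w=-u\cdot\nabla w\mp\partial_j\pi-\gamma,\qquad \mp\partial_j\pi-\gamma\le0 .$$
The right hand side of the equation is locally integrable, and $\nabla w\in L^2$.

Let $\beta\in C^2(\R)$ be convex and nondecreasing, with $\beta'$ and $\beta''$ bounded, and let $\beta$ vanish exactly on $(-\infty,k]$. Mollify the equation for $w$, apply the chain rule and pass to the limit. Since $\Div u=0$, we obtain
$$\partial_t\beta(w)-\Delta\beta(w)+\Div\big(u\beta(w)\big)\le0$$
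in the sense of distributions. The function $\beta(w)$ vanishes for $|x|\ge r_1$ and for $t<t_0+\delta$. So $\int_{B(r_2)}\beta(w)\,dx$ is nonincreasing in $t$ and initially zero. Therefore $w\le k$. By \eqref{gamma},
$$|u_j(x,t)|\le k+\int_{t_0}^t\gamma\,dt'\le C\tau^{-1/2}\qquad\text{in } B(r_2)\times(t_0,T).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{the1}}

\begin{proof}
Since $\Delta\pi=-\partial_iu_j\partial_ju_i\in L^1(Q(1))$, identity \eqref{cond1} holds in $\mathcal D'(B(1))$ for a.e.\ $t$. For a.e.\ $t$ its left hand side is smooth in $B(1)$. Letting $t\to T$ through such times, we see that $F\in C^\infty(\R^3)$.

By \eqref{annulus}, $|F(y)|\le C\tau^2$ whenever $r_1\le\sqrt\tau\,|y|\le r_2$ and $\tau<T-t_0$. For large $|y|$ choose $\tau=r_1^2/|y|^2$. This gives $|F(y)|\le C(1+|y|)^{-4}$ in $\R^3$, which is \eqref{lapbound}.

By Proposition \ref{ratelocal}, after a rescaling we may assume that \eqref{rate} holds in $Q(1)$. Condition \eqref{cond1} is invariant under this rescaling. Since $\Delta\Pi=F$ does not depend on $s$, the left hand side of \eqref{osc} is zero. By Theorem \ref{the3}, the point $(0,T)$ is regular.

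Now $\nabla u$ is bounded near $(0,T)$ by Lemma \ref{serrin}. So $\tau^{-2}F(y)$ stays bounded as $\tau\to0$ for each $y$, and $F\equiv0$.

Finally, suppose that $\pi=\tau^{-1}\Pi(x/\sqrt\tau)$. Then $\Delta\Pi=F=0$ in $\R^3$, and
$$\int_{\R^3}|\Pi|^{3/2}\min\{1,|y|^{-2}\}\,dy=\iint_{Q(1)}|\pi|^{3/2}\,dx\,dt<\infty .$$
The mean of $|\Pi|^{3/2}$ over $B(R)$ is thus $O(R^{-1})$. The mean value property gives $\Pi\equiv0$.
\end{proof}

Theorem \ref{the1} assumes no rate. It therefore applies to blow-up limits that are known only to be suitable weak solutions.

\begin{coro}\label{cor2}
Let $(u,\pi)$ be a suitable weak solution in $Q(1)$ with
$$\sup_{0<r<1}r^{-2}\iint_{Q(r)}\big(|u|^3+|\pi|^{3/2}\big)\,dx\,dt<\infty .$$
Suppose that, for some $s_k\to\infty$, the distributions $\Delta\Pi(y,s+s_k)$ converge in $\mathcal D'(\R^3\times\R)$ to a limit independent of $s$. Then $(0,T)$ is regular.
\end{coro}

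\begin{proof}
The rescalings of $(u,\pi)$ by $\lambda_k=e^{-s_k/2}$ satisfy the hypotheses of Lemma \ref{persist}. Their limit $(v,p)$ satisfies \eqref{cond1} in $Q(\frac12)$. By Theorem \ref{the1} and scaling, $(0,T)$ is regular for $v$. By Lemma \ref{persist}, it is regular for $u$.
\end{proof}

\section{Proof of Theorem \ref{the2}}

\subsection{An $L^4$ estimate}

The estimate behind the criterion of \cite{BG} is linear in the quantity that it controls. With a pressure of critical size, it gives only a power bound whose exponent depends on the size. We use a slightly higher power of the pressure. The resulting inequality is sublinear, and it gives the exact rate.

\begin{prop}\label{rateglobal}
Let $3/2<q<\infty$. There are $a,b,C>0$, depending only on $q$, such that every strong solution satisfies
\begin{equation}\label{L4}
\|u(t)\|_{L^4}^{4b}\le\|u(t_0)\|_{L^4}^{4b}+C\int_{t_0}^t\|\Pi(\cdot,s(t'))\|_{L^{q,\infty}}^{a}\,(T-t')^{-1-b/2}\,dt'
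\end{equation}
for $0<t_0<t<T$.
\end{prop}

\begin{proof}
Let $X=\int|u|^4$ and $Y=\int|\nabla|u|^2|^2$. We may assume $X>0$. Multiply \eqref{NS} by $|u|^2u$ and integrate. This gives
$$\tfrac14X'+\tfrac12Y\le\int\pi\,u\cdot\nabla|u|^2\le\tfrac14Y+\int\pi^2|u|^2 .$$

For $\kappa$ close to $1$, define $r$ and $\nu$ by
$$\frac\kappa q+\frac{3-\kappa}r=1,\qquad \nu=\frac34(1-\kappa)+\frac{3\kappa}{2q}.$$
At $\kappa=1$ we have $r=2q/(q-1)\in(2,6)$ and $\nu=3/(2q)\in(0,1)$. Fix $\kappa\in(1,\frac32)$ so close to $1$ that still $r\in(2,6)$ and $\nu\in(0,1)$. With $\vartheta$ as in \eqref{interp}, we have $(3-\kappa)\vartheta/2=\nu$.

Put $f=|\pi|+|u|^2$. The Calder\'on-Zygmund and Sobolev inequalities give $\|f\|_{L^2}\le CX^{1/2}$ and $\|f\|_{L^6}\le CY^{1/2}$. By H\"older's inequality and \eqref{interp},
$$\int\pi^2|u|^2\le\int|\pi|^\kappa f^{3-\kappa}\le C\|\pi\|_{L^{q,\infty}}^\kappa\|f\|_{L^{r,3-\kappa}}^{3-\kappa}\le C\|\pi\|_{L^{q,\infty}}^\kappa X^{\frac{3-\kappa}2-\nu}\,Y^\nu .$$
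Young's inequality now yields
$$X'\le C\|\pi\|_{L^{q,\infty}}^{a}X^{1-b},\qquad a=\frac\kappa{1-\nu},\quad b=\frac{\kappa-1}{2(1-\nu)}>0 .$$
Finally, $\|\pi\|_{L^{q,\infty}}=\tau^{-1+3/(2q)}\|\Pi\|_{L^{q,\infty}}$ and
$$\kappa\Big(1-\frac3{2q}\Big)=(1-\nu)+\frac{\kappa-1}4,\qquad\text{so that}\qquad a\Big(1-\frac3{2q}\Big)=1+\frac b2 .$$
Integrating the resulting inequality for $(X^b)'$ proves \eqref{L4}.
\end{proof}

\subsection{Proof of Theorem \ref{the2}}

\begin{proof}
(1) By \eqref{L4}, there is $K$ such that $\|u(t)\|_{L^4}\le K\tau^{-1/8}$ for $t$ near $T$. Put $\delta=\min\{1,c_*K^{-8}\}$. Apply Lemma \ref{local} with $t_0=t-\delta\tau$ and $A=K\tau^{-1/8}$. We obtain
$$\|u(t)\|_{L^\infty}\le C_*K\delta^{-3/8}\tau^{-1/2}$$
for $t$ near $T$, which is \eqref{rate}.

By \eqref{der}, the functions $\Delta\Pi(\cdot,s)$ are bounded in $C_b^1$ for large $s$. Their convergence in $\mathcal D'(B(\rho))$ is therefore uniform on $\overline{B(\rho/2)}$. So the left hand side of \eqref{osc} vanishes when $\rho$ is replaced by $\rho/2$. Theorem \ref{the3}, applied after a rescaling, shows that $(0,T)$ is regular.

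(2) Let $\overline\Pi\in L^{q,\infty}(\R^3)$ be the limit. By part (1), $(0,T)$ is regular, so $\nabla u$ is bounded near this point. Hence $\Delta\Pi=-\tau^2\partial_iu_j\partial_ju_i$ tends to zero locally uniformly in $y$. Thus $\overline\Pi$ is harmonic. Since it belongs to $L^{q,\infty}(\R^3)$, it vanishes.

Now $\|\Pi(\cdot,s)\|_{L^{q,\infty}}\to0$, and \eqref{L4} gives $\|u(t)\|_{L^4}=o(\tau^{-1/8})$. For $t$ close to $T$ we then have $c_*\|u(t)\|_{L^4}^{-8}>\tau$. By Lemma \ref{local}, $u$ extends beyond $T$.
\end{proof}

We close with a blow-up criterion whose integrand vanishes for every pressure of Leray's form.

\begin{coro}\label{cor3}
If a strong solution cannot be extended beyond $T<\infty$, then for every $x_0\in\R^3$ and every $3/2<q<\infty$,
$$\int_{T/2}^T(T-t)^{-\frac3{2q}}\,\big\|2\pi+(x-x_0)\cdot\nabla\pi-2(T-t)\partial_t\pi\big\|_{L^q(\R^3)}\,dt=\infty .$$
\end{coro}

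\begin{proof}
After a translation we may take $x_0=0$. Since $\partial_s\Pi=-\frac\tau2(2\pi+x\cdot\nabla\pi-2\tau\partial_t\pi)$, the integral equals $2\int\|\partial_s\Pi\|_{L^q}\,ds$. If it were finite, $\Pi(\cdot,s)$ would converge in $L^q(\R^3)$. This contradicts Theorem \ref{the2}(2).
\end{proof}

\end{document}
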